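\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Endotrivial modules for Frobenius kernels]{Opposite homotopy quotients and endotrivial modules for Frobenius kernels}
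\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the group of endotrivial modules for the Frobenius kernels $G_r$ of a simple simply connected algebraic group, for all $r$ and in every characteristic $p>0$. It is infinite cyclic and generated by the syzygy of the trivial module, except for $SL_2$ with $p^r>2$ and $SL_3$ with $p^r=2$, where we also compute it. This confirms two predictions of Carlson and Nakano. The result extends to reductive groups and, for $p\geq 5$, to all restricted simple Lie algebras. The proofs compare the two homotopy quotients, in the sense of Heidersdorf and Weissauer, that belong to a pair of opposite Borel subgroups.
\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification}: 20G05, 20C20, 17B50, 16T05, 18G80}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Endotrivial modules for Frobenius kernels}
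Let $k$ be an algebraically closed field of characteristic $p>0$ and $\cG$ a finite group scheme over $k$. A finite dimensional $\cG$-module $M$ is \emph{endotrivial} if $M\otimes M^*\cong k\oplus(\text{projective})$. Up to projective summands these modules form a group $T(\cG)$, the Picard group of the stable category. It contains the class $[\Omega]$ of the syzygy $\Omega k$ and the image of the character group $\Ch(\cG)$. The basic question is whether it contains anything else. For finite $p$-groups the answer is given by the work of Dade \cite{Dade} and of Carlson and Th\'evenaz \cite{CT2}.

\medskip\noindent
Let $G$ be a semisimple group, $B$ a Borel subgroup with unipotent radical $U$, and $G_r,B_r,U_r$ their $r$-th Frobenius kernels. Carlson and Nakano \cite{CN1} computed $T(U_r)$ and $T(B_r)$ and treated parabolic subgroups. They also found the simple, Weyl and tilting modules that are endotrivial over $G_r$. The group $T(G_r)$ itself they obtained for $G=SL_2$ and $r=1$. They predicted that
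\begin{enumerate}
\item $T(G_r)\cong\Z$ if the rank of $G$ is large enough \cite[Introduction]{CN1};
\item every endotrivial $G_r$-module is, up to projective summands, the restriction of a $G$-module \cite[Introduction]{CN2}.
\end{enumerate}
Later work settled the nilpotent and the supersolvable restricted Lie algebras \cite{BC} \cite{CF}. To our knowledge both predictions have remained open. In this article we prove them.

\medskip\noindent
The difficulty lies in the passage from $B_r$ to $G_r$. For a finite group of Lie type the Borel subgroup has index prime to $p$, so that the Green correspondence applies. The index of $B_r$ in $G_r$ is a power of $p$, and restriction to $B_r$ sends many non-zero objects of the stable category to zero. We therefore divide by these objects first.

\subsection{Two homotopy quotients}
Heidersdorf and Weissauer \cite{HW} carry out such a division for the supergroup $GL(m|n)$ in characteristic $0$ and its upper parabolic subgroup. They call the result a homotopy category. Their main tool is an explicit cofibrant replacement of the trivial module by an infinite extension of Kac modules. Its kernel is projective over the parabolic and has only negative weights.

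\medskip\noindent
We transfer this construction to a graded finite group scheme with a triangular decomposition $\cU^-\cdot\cS\cdot\cU^+$. There are two homotopy categories $Ho^+$ and $Ho^-$, one for each of $\cU^\pm$, and the new point is to use them together. The obstruction to lifting a morphism $\one\to M$ from $Ho^+$ to the stable category is a map from the kernel of the cofibrant replacement to $M$. Such maps only depend on the image of $M$ in $Ho^-$, where they can be excluded by weights.

\begin{theorem*} (Theorem \ref{thm:glue}) Let $M$ be a graded module whose restrictions to $\cU^+$ and to $\cU^-$ are both of the form $k\oplus(\text{free})$. If the two trivial summands have the same degree, then $M$ is the direct sum of a one-dimensional and a projective module.
\end{theorem*}

One can read this as a Mayer--Vietoris statement for Picard groups in the spirit of Balmer and Favi \cite{BF}, although we do not use their results.

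\subsection{Reductive groups}
A torus acts on $G_r$, and every indecomposable endotrivial module can be graded by its characters. If the rank is at least two, the two degrees in the last theorem agree automatically.

\begin{theorem*} (Theorem \ref{thm:main}) Let $G$ be connected reductive with root system $\Phi$ of rank at least $2$. If $\Phi$ has type $A_2$, assume $p^r\neq 2$. Then
\[ T(G_r)=\Z[\Omega]\oplus \Ch(G_r). \]
\end{theorem*}

The excluded cases are true exceptions.

\begin{theorem*} (Theorems \ref{thm:main}, \ref{thm:sl2} and \ref{thm:sl3}) For $G$ simple and simply connected
\[ T(G_r)\cong\begin{cases}
\Z\oplus\Z/2 & G=SL_2,\ r=1,\ p>2,\\
\Z\oplus\Z & G=SL_2,\ r\geq 2,\\
\Z\oplus\Z & G=SL_3,\ p^r=2,\\
\Z & \text{in all other cases.}\end{cases}\]
\end{theorem*}

The first line is the case computed in \cite{CN1}. The additional generators are a Weyl module for $SL_2$ and the natural module for $SL_3$, and both were known there to be endotrivial. Prediction (2) follows.

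\begin{corollary*} (Corollary \ref{cor:lift}) If $G$ is semisimple and simply connected, every class in $T(G_r)$ contains the restriction of a $G$-module.
\end{corollary*}

For a smooth connected affine group $H$ that is not reductive, we show in theorem \ref{thm:kernel} that the kernel of $T(H_r)\to T(U_r)$ is again $\Ch(H_r)$.

\subsection{Simple Lie algebras}
The gluing theorem needs neither a Weyl group nor a symmetry between $\cU^+$ and $\cU^-$. It therefore also applies to the Lie algebras of Cartan and Melikyan type.

\begin{theorem*} (Theorem \ref{thm:simple}) Let $p\geq 5$ and let $\fg\not\cong\mathfrak{sl}_2$ be a finite dimensional restricted Lie algebra which is simple. Then $T(\fg)=\Z[\Omega]\cong\Z$.
\end{theorem*}

\subsection{Outlook}
In the two exceptional root systems we only treat the simply connected groups. For $p=2,3$ the simple Lie algebras are not classified, and we make no claim about those that do not come from algebraic groups. The arguments of part \ref{part:one} are formal. It is natural to try them on Frobenius kernels of supergroups, where the main task would be to understand the unipotent subgroups.

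\part{Homotopy quotients of triangular group schemes}\label{part:one}

\section{Triangular group schemes}

\subsection{Setup and conventions}\label{sec:setup}
All modules are finite dimensional. Let $\cG$ be a finite group scheme with an action of $\Gm$, so that its group algebra $A=k\cG$ is a $\Z$-graded Hopf algebra. We call $\cG$ \emph{triangular} if it has $\Gm$-stable subgroup schemes $\cU^\pm$ and $\cS$ whose group algebras $A^\pm$ and $A^0$ satisfy the following conditions.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $A^+$ lives in degrees $\geq0$ and $A^-$ in degrees $\leq 0$. Both have degree zero part $k$, and both are different from $k$.
\item\label{A2} $A^0$ lives in degree $0$. The group $\cS$ is diagonalizable and normalizes $\cU^\pm$. We put $B^\pm=A^0A^\pm$.
\item\label{A3} Multiplication $A^-\otimes A^0\otimes A^+\to A$ is bijective.
\end{enumerate}
The antipode shows that \ref{A3} also holds in the opposite order. Hence reversing the grading exchanges the roles of $+$ and $-$. By \ref{A1} the algebras $A^\pm$ are local.

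\medskip\noindent
Let $\cC$ be the category of graded $A$-modules with maps of degree zero. It is a Frobenius tensor category with unit $\one$. We write $\overline{\cC}$ for its stable category and $\sHom$ for the morphisms in $\overline{\cC}$. Let $\cF^\pm\subset\cC$ consist of the modules that are free over $A^\pm$. Since $A^\pm$ is a Hopf subalgebra, $\cF^\pm$ is a tensor ideal, is closed under duals and summands, and contains the projectives. If two terms of a short exact sequence lie in $\cF^\pm$, so does the third.

\subsection{Standard filtrations}
The next two lemmas belong to the highest weight theory of algebras with a triangular decomposition \cite{HN} \cite{BT}. We include the short proofs.

\begin{lem}\label{lem:peel} Let $M\in\cC$ have lowest degree $d$. Suppose that $M|_{A^+}=F\oplus M'$ as graded modules, where $F$ is free and $M'$ lives in degrees $>d$. Then $M_d$ is a $B^-$-submodule, and
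\[ A\otimes_{B^-}M_d\longrightarrow M\]
is injective. Its cokernel lives in degrees $>d$. Over $A^+$ the cokernel is the direct sum of $M'$ and a free module.
\end{lem}

\begin{proof} The first claim follows from \ref{A1} and \ref{A2}. Choose a homogeneous $A^+$-basis of $F$. The basis vectors of degree $d$ form a $k$-basis of $M_d$. By \ref{A3} we have $A\otimes_{B^-}M_d=A^+\otimes M_d$, and this maps isomorphically onto the summand of $F$ generated by these vectors.
\end{proof}

\begin{lem}\label{lem:orth} We have $\sHom(\cF^+,\cF^-)=0$ and $\sHom(\cF^-,\cF^+)=0$. In particular every module in $\cF^+\cap\cF^-$ is projective.
\end{lem}

\begin{proof} Let $Y\in\cF^+$ and $Z\in\cF^-$. By lemma \ref{lem:peel}, $Y$ has a filtration with quotients of the form $A\otimes_{B^-}V$. Since $\cS$ is diagonalizable,
\[\Ext^1_A(A\otimes_{B^-}V,Z)=\Ext^1_{B^-}(V,Z)=\Ext^1_{A^-}(V,Z)^{\cS}=0 .\]
Hence $\Ext^1_{\cC}(Y,Z)=0$. The syzygy $\Omega Z$ is again in $\cF^-$, so $\sHom(Y,Z)=\Ext^1_\cC(Y,\Omega Z)=0$. The second vanishing follows by symmetry. For the last claim apply the vanishing to the identity morphism.
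\end{proof}

\subsection{The homotopy categories}

\begin{definition} The homotopy categories of $\cG$ are the Verdier quotients
\[ Ho^+=\overline{\cC}/\cF^+,\qquad Ho^-=\overline{\cC}/\cF^- .\]
\end{definition}

In \cite{HW} the homotopy category is defined by a model structure, and for $GL(m|n)$ it is then identified with such a quotient. Our $\cF^+$ corresponds to the anti Kac objects and $\cF^-$ to the Kac objects. Duality and tensor products descend to $Ho^\pm$. Since $\cF^\pm$ is thick and does not contain $\one$, the unit is non-zero in $Ho^\pm$.

\section{Cofibrant replacements of the unit}

\subsection{The module $W$}
Put $\Delta=A\otimes_{B^+}k\in\cF^-$ and $\nabla=(A\otimes_{B^-}k)^*\in\cF^+$. Both live in degrees $\leq0$ and are one-dimensional in degree $0$. There are exact sequences
\[0\to I\to\Delta\to\one\to0,\qquad 0\to\one\to\nabla\to J\to0\]
in which $I$ and $J$ live in degrees $<0$. Let $W$ be the pushout of the two inclusions $I\to\Delta$ and $I\to I\otimes\nabla$, and put $R=I\otimes J$. Then we have exact sequences
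\begin{equation}\label{eq:W}
0\to I\otimes\nabla\to W\xrightarrow{\,q\,}\one\to0,\qquad 0\to\Delta\to W\to R\to0 .
\end{equation}
The module $W$ is the analogue of the first stage of the complex from which \cite{HW} obtain their cofibrant replacement of $\one$. Its tensor powers will serve as finite approximations to that replacement. Put $q_n=q^{\otimes n}:W^{\otimes n}\to\one$ and $K_n=\ker q_n$.

\begin{lem}\label{lem:cofibrant}
\begin{enumerate}
\item $K_n$ lies in $\cF^+$ and lives in degrees $<0$.
\item For every $Y\in\cF^+$ we have $\sHom(W^{\otimes n},Y)=0$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof} By \eqref{eq:W}, $K_n$ has a filtration with quotients $I\otimes\nabla\otimes W^{\otimes i}$. These lie in $\cF^+$. They live in negative degrees, because $W$ lives in degrees $\leq0$. This proves (1).

The kernel $C_n$ of $W^{\otimes n}\to R^{\otimes n}$ has a filtration with quotients $R^{\otimes i}\otimes\Delta\otimes W^{\otimes(n-1-i)}$, so $C_n\in\cF^-$. Consider the exact sequence
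\[\sHom(R^{\otimes n},Y)\to\sHom(W^{\otimes n},Y)\to\sHom(C_n,Y).\]
The right term vanishes by lemma \ref{lem:orth}. The left term vanishes for large $n$, since $R^{\otimes n}$ lives in degrees $\leq-2n$.
\end{proof}

\subsection{Lifting morphisms}

\begin{prop}\label{prop:lift} Suppose that $M\in\cC$ is isomorphic in $Ho^-$ to a module that lives in degrees $\geq0$. Then every morphism $\one\to M$ in $Ho^+$ comes from a morphism in $\cC$.
\end{prop}

\begin{proof} Write the morphism as $g\circ s^{-1}$, where $s:Z\to\one$ and $g:Z\to M$ are morphisms in $\overline\cC$ and the cone $Y$ of $s$ lies in $\cF^+$. For large $n$ the composite $W^{\otimes n}\to\one\to Y$ is zero in $\overline\cC$ by lemma \ref{lem:cofibrant}(2). Hence $q_n=s\circ t$ for some $t$. By lemma \ref{lem:cofibrant}(1), $q_n$ is invertible in $Ho^+$. So our morphism equals $gt\circ q_n^{-1}$.

Since $K_n\in\cF^+$, the functor $\sHom(K_n,-)$ vanishes on $\cF^-$ by lemma \ref{lem:orth}. It therefore factors through $Ho^-$. It also vanishes on modules that live in degrees $\geq0$, because $K_n$ lives in degrees $<0$. Thus $\sHom(K_n,M)=0$. The triangle $K_n\to W^{\otimes n}\to\one$ now gives a morphism $f:\one\to M$ with $gt=f\circ q_n$ in $\overline\cC$. This $f$ is the required lift.
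\end{proof}

\section{The gluing theorem}

\subsection{Weight truncation}
We write $k(d)$ for the trivial module placed in degree $d$.

\begin{lem}\label{lem:trunc} Let $M\in\cC$ and suppose $M|_{A^+}\cong k(0)\oplus(\text{free})$ as graded modules. Then $M$ is isomorphic in $Ho^+$ to a one-dimensional module of degree $0$. The same holds with $-$ in place of $+$.
\end{lem}

\begin{proof} Apply lemma \ref{lem:peel} as long as the lowest degree is negative. We obtain a surjection $M\to M_1$ with kernel in $\cF^+$, such that $M_1$ lives in degrees $\geq0$ and still satisfies the hypothesis. The dual $M_1^*$ satisfies the hypothesis too, and it lives in degrees $\leq0$. The same procedure gives a surjection $M_1^*\to Q$ with kernel in $\cF^+$, where now $Q$ lives in degree $0$. Since $A^+\neq k$, the module $Q$ has no free $A^+$-summand. So $\dim Q=1$, and the maps $M\to M_1\leftarrow Q^*$ are isomorphisms in $Ho^+$.
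\end{proof}

\subsection{Gluing}

\begin{thm}\label{thm:glue} Let $M\in\cC$. Suppose that for some $d\in\Z$
\[M|_{A^+}\cong k(d)\oplus(\text{free}),\qquad M|_{A^-}\cong k(d)\oplus(\text{free})\]
as graded modules. Then $M$ is the direct sum of a one-dimensional module and a projective module.
\end{thm}

\begin{proof} We shift the grading so that $d=0$. By lemma \ref{lem:trunc} there are one-dimensional modules $\chi^\pm$ of degree $0$ with $M\cong\chi^\pm$ in $Ho^\pm$. After tensoring with $(\chi^+)^*$ we may assume $\chi^+=\one$.

By proposition \ref{prop:lift} there is a map $f:\one\to M$ in $\cC$ that is invertible in $Ho^+$. The dual $M^*$ is isomorphic to $\one$ in $Ho^+$, and in $Ho^-$ to the module $(\chi^-)^*$ of degree $0$. So proposition \ref{prop:lift} also applies to $M^*$. Dualizing, we get a map $f':M\to\one$ in $\cC$ that is invertible in $Ho^+$.

The scalar $f'f$ is an automorphism of the non-zero object $\one$ of $Ho^+$, so it is not zero. Hence $M\cong\one\oplus C$. By Krull--Schmidt $C$ is free over $A^+$ and over $A^-$. It is projective by lemma \ref{lem:orth}.
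\end{proof}

\part{Endotrivial modules}

\section{Background on endotrivial modules}

\subsection{Known results}
From now on $\cG$ is infinitesimal and not diagonalizable. Every class in $T(\cG)$ contains a unique indecomposable module, and $\Ch(\cG)$ embeds into $T(\cG)$. We identify a restricted Lie algebra with its group scheme of height one. We use the following theorems.

\begin{enumerate}[label=\textbf{E.\arabic*}]
\item\label{E1} \cite[Theorem 4.1]{CN2} Let $\cG$ be normal in a connected affine algebraic group scheme $H$. Then an endotrivial $\cG$-module is isomorphic to its twist by any $h\in H(k)$.
\item\label{E2} \cite[Section 5]{CFP} A $\cG$-module is endotrivial if and only if it has constant Jordan type, with exactly one block of size $<p$, and this block has size $1$ or $p-1$.
\item\label{E3} \cite{Dade} \cite{CN1} Let $\mathcal E$ be a product of Frobenius kernels of $\mathbb G_a$, of order $p^m$. Then $T(\mathcal E)$ is generated by $[\Omega]$. It is infinite for $m\geq2$. For $m=1$ it has order $2$ if $p$ is odd, and order $1$ if $p=2$.
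\item\label{E4} \cite{BC}, see also \cite{CF}. For $p\geq5$ and a $p$-nilpotent restricted Lie algebra $\fu$, the group $T(\fu)$ is generated by $[\Omega]$.
\end{enumerate}

Dade proved \ref{E3} for elementary abelian $p$-groups. The algebra $k\mathcal E$ is isomorphic to the group algebra of such a group, and by \ref{E2} the choice of coproduct does not matter.

\subsection{The norm}
For a unipotent subgroup scheme $\cU\neq1$ of $\cG$ let $N_\cU$ span the socle of $k\cU$, and put $|\cU|=\dim k\cU$. The number of free summands of a $\cU$-module $M$ is $\dim N_\cU M$. We call $M$ \emph{$\cU$-trivial} if $M|_\cU\cong k\oplus(\text{free})$. This is equivalent to $\dim N_\cU M=(\dim M-1)/|\cU|$. The next argument is familiar from finite $p$-groups, compare \cite{CT1}.

\begin{lem}\label{lem:norm} Let $\cZ\neq1$ be a unipotent normal subgroup scheme of $\cG$, and let $M$ be a $\cZ$-trivial $\cG$-module. Then $\overline M=N_\cZ M$ is a $\cG/\cZ$-module. For a unipotent subgroup scheme $\cU\supset\cZ$, the module $M$ is $\cU$-trivial if and only if $\overline M$ is free over $\cU/\cZ$.
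\end{lem}

\begin{proof} The line $kN_\cZ$ is stable under conjugation by $\cG$. Hence $\overline M$ is a submodule, and $\cZ$ acts trivially on it. The left ideal $k\cU\cdot N_\cZ$ is isomorphic to $k(\cU/\cZ)$, because $k\cU$ is free over $k\cZ$. Looking at its socle we get $N_\cU M=N_{\cU/\cZ}\overline M$. Since $\dim\overline M=(\dim M-1)/|\cZ|$, both conditions say that this space has dimension $(\dim M-1)/|\cU|$.
\end{proof}

\subsection{Gradings}
Let a torus $S$ with character lattice $X$ act on $\cG$. Then $k\cG$ is graded by $X$. In this part, a graded module is an $X$-graded $k\cG$-module. The following is the usual lifting argument for torus stable modules.

\begin{lem}\label{lem:grade} Every indecomposable endotrivial $\cG$-module $M$ admits a grading.
\end{lem}

\begin{proof} Let $L\subset S\times GL(M)$ be the group scheme of pairs $(s,\phi)$ such that $\phi(am)=s(a)\phi(m)$ for $a\in k\cG$ and $m\in M$. By \ref{E1}, applied to $\cG\rtimes S$, the projection $L\to S$ is surjective. Its kernel is the unit group of the local algebra $\mathrm{End}_\cG(M)$. This is the product of the scalars $\Gm$ and a smooth connected unipotent group. So $L$ is smooth and connected. A maximal torus of $L$ maps onto $S$ with kernel $\Gm$, and this extension of tori splits. A splitting defines the grading.
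\end{proof}

Let $\cU\neq1$ be unipotent and $S$-stable, and let $M$ be graded and $\cU$-trivial. The element $N_\cU$ is homogeneous. A homogeneous $m\in M$ with $N_\cU m\neq0$ generates a graded free submodule, which splits off. By induction
\[M|_\cU\cong k(\lambda)\oplus(\text{free})\]
as graded modules. Here $\lambda=\lambda_\cU(M)\in X$ is the weight of the one-dimensional space $\hat H^0(\cU,M)=M^\cU/N_\cU M$. It is additive on tensor products and changes sign on duals. It does not change if we replace $\cU$ by a non-trivial $S$-stable subgroup scheme. Theorem \ref{thm:glue} now takes the following form.

\begin{cor}\label{cor:glue} Suppose that a cocharacter of $S$ makes $\cG$ triangular, with $S$-stable subgroups $\cU^\pm$. Let $M$ be graded, $\cU^+$-trivial and $\cU^-$-trivial, with $\lambda_{\cU^+}(M)=\lambda_{\cU^-}(M)$. Then $M$ is the direct sum of a one-dimensional module and a projective module.
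\end{cor}

\section{Frobenius kernels}

\subsection{Restriction to $U_r$}
Let $G$ be connected reductive with maximal torus $S$ and root system $\Phi\neq\emptyset$. Fix positive roots $\Phi^+$. We write $U=U^+$ and $U^-$ for the corresponding maximal unipotent subgroups, $U_\alpha$ for the root subgroups and $U_{\alpha,r}$ for their Frobenius kernels. The torus acts on $G_r$ by conjugation. The cocharacter $2\rho^\vee$ makes $G_r$ triangular, with $\cU^\pm=U_r^\pm$ and $\cS=S_r$ \cite[II.3.2]{Jantzen}.

\begin{thm}\label{thm:kernel} Let $H$ be a smooth connected affine algebraic group and $U$ the unipotent radical of a Borel subgroup. Assume that $H$ is not a reductive group of semisimple rank $\leq1$. Then the kernel of the restriction $T(H_r)\to T(U_r)$ is $\Ch(H_r)$.
\end{thm}

\begin{proof} Characters are trivial on $U_r$. Conversely let $M$ be indecomposable, endotrivial and $U_r$-trivial. We grade it by a maximal torus $S$ of $H$ (lemma \ref{lem:grade}). By \ref{E1}, $M$ is $U'_r$-trivial for every conjugate $U'$ of $U$.

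\medskip\noindent
Step 1). Suppose that $H$ is reductive. Then $\lambda_\alpha=\lambda_{U_{\alpha,r}}(M)$ is defined for every root $\alpha$. Two roots with $\beta\neq-\alpha$ lie in a common positive system. If $U'$ is its unipotent group, then $\lambda_\alpha=\lambda_{U'_r}(M)=\lambda_\beta$. As the rank is at least $2$, all $\lambda_\alpha$ coincide. Hence $\lambda_{U_r^+}(M)=\lambda_{U_r^-}(M)$, and $\dim M=1$ by corollary \ref{cor:glue}.

\medskip\noindent
Step 2). Suppose that the unipotent radical $R_uH$ is not trivial. Put $\cZ=(R_uH)_r$ and $G=H/R_uH$, so that $H_r/\cZ=G_r$. The preimages in $H$ of the two opposite maximal unipotent subgroups of $G$ are conjugate to $U$. By lemma \ref{lem:norm} the graded $G_r$-module $\overline M=N_\cZ M$ is free over the Frobenius kernels of these two subgroups of $G$. So it is projective by lemma \ref{lem:orth}. If $G$ is a torus, this is automatic.

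Let $P$ be the injective hull of $\overline M$ over $H_r$. Then $P^\cZ$ is an essential extension of the injective $G_r$-module $\overline M$, so $P^\cZ=\overline M$. Extend the inclusion $\overline M\to P$ to a map $\phi:M\to P$. Write $M|_\cZ=k\oplus F$ with $F$ free. Then $\phi|_F$ is a map of free $\cZ$-modules that is bijective on socles, so it is bijective. Thus $\phi$ is surjective with one-dimensional kernel, and it splits because $P$ is projective.
\end{proof}

Together with \ref{E4} this shows that for $p\geq5$ and $H$ as above, $T(\Lie H)$ is generated by $[\Omega]$ and the characters.

\subsection{Root subgroups}
We return to a reductive group $G$ and assume that $\Phi$ has rank $\geq2$. It remains to compute the restriction of $M$ to $U_r$. For this one could largely quote \cite{CN1}. We give a direct argument, which includes reducible root systems and the exceptional case.

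Let $\theta$ be the highest root of an irreducible component of $\Phi$. Then $U_\theta$ is central in $U$. Put $\Psi=\Phi^+\setminus\{\theta\}$ and $\overline U=U/U_\theta$. The next lemma is a variant of a criterion of Cline, Parshall and Scott \cite{CPS}.

\begin{lem}\label{lem:roots} A graded $\overline U_r$-module $V$ that is free over $U_{\alpha,r}$ for all $\alpha\in\Psi$ is free.
\end{lem}

\begin{proof} Let $h=\langle-,\rho^\vee\rangle$ be the height. Choose a rational linear form $\eta$ on $X$ such that the slopes $\eta(\alpha)/h(\alpha)$ of the positive roots are pairwise distinct. Enumerate $\Psi=\{\beta_1,\beta_2,\dots\}$ by decreasing slopes $s_1>s_2>\cdots$. By the commutator relations $H_j=U_{\beta_1}\cdots U_{\beta_j}$ is a subgroup of $\overline U$. Let $D_j$ and $E_j$ be the group algebras of $(H_j)_r$ and $U_{\beta_j,r}$. Then $D_j\cong D_{j-1}\otimes E_j$ by multiplication. For the grading by $\eta-s_jh$, the algebra $E_j$ lives in degree $0$ and the augmentation ideal of $D_{j-1}$ in positive degrees.

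By induction on $j$ it suffices to show that a graded $D_j$-module $V$ is free if it is free over $D_{j-1}$ and $E_j$. Its part $V_d$ of lowest degree is an $E_j$-summand, so it is free over $E_j$. As in lemma \ref{lem:peel}, the map
\[D_j\otimes_{E_j}V_d=D_{j-1}\otimes V_d\to V\]
is injective. Its image is free over $D_j$ and splits off. We conclude by induction on $\dim V$.
\end{proof}

For $\alpha\in\Psi$ put $\mathcal E_\alpha=U_{\alpha,r}\times U_{\theta,r}$. By \ref{E3} an endotrivial $G_r$-module $M$ restricts to $n_\alpha(M)[\Omega]$ in $T(\mathcal E_\alpha)$ for a unique integer $n_\alpha(M)$.

\begin{prop}\label{prop:detect} The kernel of $(n_\alpha)_{\alpha\in\Psi}:T(G_r)\to\Z^\Psi$ is $\Ch(G_r)$.
\end{prop}

\begin{proof} Let $M$ be indecomposable and graded with all $n_\alpha(M)=0$. We apply lemma \ref{lem:norm} to $\cZ=U_{\theta,r}\subset U_r$. It shows that $\overline M$ is free over all $U_{\alpha,r}$ with $\alpha\in\Psi$. By lemma \ref{lem:roots}, $\overline M$ is free over $\overline U_r$. By lemma \ref{lem:norm} again, $M$ is $U_r$-trivial. Now use theorem \ref{thm:kernel}.
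\end{proof}

\subsection{Comparison of the numbers $n_\alpha$}

\begin{lem}\label{lem:equal} Unless $\Phi$ has type $A_2$ and $p^r=2$, the integer $n_\alpha=n_\alpha(M)$ does not depend on $\alpha\in\Psi$.
\end{lem}

\begin{proof} For $r\geq2$ restrict to $U_{\theta,r}$ and use \ref{E3}. Let $r=1$, and let $e_\alpha$ be the root vectors in $\fu=\Lie U$. They satisfy $e_\alpha^{[p]}=0$. If $[e_\alpha,e_\beta]=0$ for $\alpha,\beta\in\Psi$, then $n_\alpha=n_\beta$ by \ref{E3} for the span of $e_\alpha,e_\beta,e_\theta$. If $\Phi$ is reducible, we take for $\beta$ the highest root of another component and are done.

So let $\Phi$ be irreducible. Write $\theta=\alpha_0+\beta_0$ with $\alpha_0$ simple and $\beta_0\in\Psi$. For $\alpha\in\Psi\setminus\{\alpha_0\}$ the sum $\alpha+\beta_0$ is not a root, by heights. Hence $n_\alpha=n_{\beta_0}$, and only $\alpha_0$ remains.

\medskip\noindent
a) Let $p$ be odd. The bracket $[e_{\alpha_0},e_{\beta_0}]$ is central in $\fu$. By Jacobson's formula every $x=ae_{\alpha_0}+be_{\beta_0}$ satisfies $x^{[p]}=0$. For $(a:b)\in\mathbb P^1$ let $n(a:b)[\Omega]$ be the restriction of $M$ to the plane spanned by $x$ and $e_\theta$.

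A module $M'$ is trivial on this plane if and only if $x^{p-1}e_\theta^{p-1}$ has rank $(\dim M'-1)/p^2$ on $M'$. The rank never exceeds $\dim M'/p^2$, so this is an open condition on $(a:b)$. Taking $M'=\Omega^{-n}M$ for all $n$, we see that the function $n(a:b)$ has open fibres. It is therefore constant, and $n_{\alpha_0}=n_{\beta_0}$.

\medskip\noindent
b) Let $p=2$. We are done if $e_{\alpha_0}$ commutes with $e_\beta$ for some $\beta\in\Psi\setminus\{\alpha_0\}$. Otherwise the kernel of $\ad e_{\alpha_0}$ on $\fu$ is spanned by $e_{\alpha_0}$ and $e_\theta$. Since $(\ad e_{\alpha_0})^2=0$, the image lies in the kernel. The simple root $\alpha_0$ is not a weight of the image, so the image has dimension $\leq1$. Hence $\dim\fu\leq3$, and $\Phi$ has type $A_2$.
\end{proof}

\begin{thm}\label{thm:main} Let $G$ be connected reductive with root system $\Phi$ of rank $\geq2$. If $\Phi$ has type $A_2$, assume $p^r\neq2$. Then
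\[T(G_r)=\Z[\Omega]\oplus\Ch(G_r),\qquad \Z[\Omega]\cong\Z .\]
If $G$ is semisimple and simply connected, then $T(G_r)\cong\Z$.
\end{thm}

\begin{proof} By lemma \ref{lem:equal} the $n_\alpha$ define one homomorphism $T(G_r)\to\Z$. It sends $[\Omega]$ to $1$, and its kernel is $\Ch(G_r)$ by proposition \ref{prop:detect}. If $G$ is semisimple and simply connected, every simple $G_r$-module is the restriction of a $G$-module \cite[II.3.15]{Jantzen}. Hence $\Ch(G_r)=0$.
\end{proof}

\section{The cases $SL_2$ and $SL_3$}

\subsection{The case $SL_2$}
We identify $X$ with $\Z$, so that the positive root is $2$. Let $V(p^r)$ be the Weyl module of highest weight $p^r$.

\begin{thm}\label{thm:sl2} For $G=SL_2$ the group $T(G_r)$ is generated by $[\Omega]$ and $[V(p^r)]$.
\begin{enumerate}
\item If $r\geq2$, these two classes form a basis.
\item If $r=1$ and $p$ is odd, the relations are generated by $2[\Omega]=2[V(p)]$.
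\item If $p^r=2$, then $[\Omega]=[V(2)]$ and $T(G_1)\cong\Z$.
\end{enumerate}
\end{thm}

\begin{proof} Let $T^0$ be the kernel of $T(G_r)\to T(U_r)$. By \ref{E1} its elements are also $U_r^-$-trivial. For a graded representative $M$ put
\[\lambda^\pm=\lambda_{U_r^\pm}(M),\qquad \delta(M)=\lambda^+-\lambda^- .\]
If $[M]=0$, then $\hat H^0(G_r,M)$ restricts isomorphically to both spaces $\hat H^0(U^\pm_r,M)$, so $\delta(M)=0$. As $\delta$ is additive, it defines a homomorphism $T^0\to\Z$. It is injective by corollary \ref{cor:glue}, because $\Ch(G_r)=0$.

Let $\zeta\in\mathbb C$ be a primitive $2p^r$-th root of unity. The formal character of a graded free $U_r^\pm$-module is divisible by $1+z^2+\dots+z^{2(p^r-1)}$, so it vanishes at $z=\zeta$. Evaluating the character of $M$ gives $\zeta^{\lambda^+}=\zeta^{\lambda^-}$. Hence $\delta(T^0)\subset2p^r\Z$.

The highest weight vector of $V=V(p^r)$ generates a free $U_r^-$-module of codimension one. The lowest weight vector spans a trivial complement. So $V$ is $U_r^-$-trivial with $\lambda^-=-p^r$. By symmetry it is $U_r^+$-trivial with $\lambda^+=p^r$. Corollary \ref{cor:glue}, applied to $V\otimes V^*$, shows that $V$ is endotrivial. Since $\delta(V)=2p^r$, the group $T^0$ is infinite cyclic with generator $[V]$.

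By \ref{E3} the sequence $0\to T^0\to T(G_r)\to T(U_r)\to0$ is exact, and $[\Omega]$ maps to a generator. This gives (1). Let $r=1$. Over $U_1^\pm$ the graded module $\Omega^2k$ is stably $k(\pm2p)$, and for $p=2$ the module $\Omega k$ is stably $k(\pm2)$. So $\delta(\Omega^2k)=2\delta(V)$, and $\delta(\Omega k)=\delta(V)$ for $p=2$. This gives (2) and (3).
\end{proof}

\subsection{The case $SL_3$ in characteristic $2$}

\begin{thm}\label{thm:sl3} For $G=SL_3$ and $p=2$ the group $T(G_1)$ is free abelian with basis $[\Omega]$ and $[V]$, where $V$ is the natural module.
\end{thm}

\begin{proof} We have $V\otimes V^*\cong k\oplus\mathfrak{sl}_3$, and $\mathfrak{sl}_3$ is the Steinberg module. So $V$ is endotrivial. By proposition \ref{prop:detect} the two simple roots give an injection $(n_1,n_2):T(G_1)\to\Z^2$. The relevant planes are $\langle e_{12},e_{13}\rangle$ and $\langle e_{23},e_{13}\rangle$. Over the first, $V$ is the radical of the regular module. Over the second, it is the regular module modulo its socle. Hence $[V]\mapsto(1,-1)$, while $[\Omega]\mapsto(1,1)$.

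Over $k[x,y]/(x^2,y^2)$ we have $\dim\Omega^nk=2|n|+1\equiv(-1)^n \bmod 4$. Therefore $n_1\equiv n_2\bmod 2$ for every endotrivial module. So $(1,1)$ and $(1,-1)$ generate the image.
\end{proof}

\subsection{Lifting to $G$}

\begin{cor}\label{cor:lift} Let $G\neq1$ be semisimple and simply connected, and let $M$ be an indecomposable endotrivial $G_r$-module. Then there is a $G$-module whose restriction to $G_r$ is $M\oplus(\text{projective})$.
\end{cor}

\begin{proof} The classes of restrictions of $G$-modules form a subgroup of $T(G_r)$. It contains $[\Omega]$ by \cite[Theorem 5.2]{CN2}: take the kernel of the evaluation $St_r^*\otimes St_r\to k$ for the Steinberg module $St_r$. It also contains the additional generators in theorems \ref{thm:sl2} and \ref{thm:sl3}. By these theorems and theorem \ref{thm:main} it is all of $T(G_r)$.
\end{proof}

\section{Restricted simple Lie algebras}

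\subsection{Varying the triangular decomposition}
Let $p\geq5$. Let $\fg$ be a finite dimensional restricted Lie algebra on which a torus $S\neq1$ acts by restricted automorphisms. For a non-zero real linear form $\gamma$ on $X$ put
\[\fu_\gamma=\bigoplus_{\gamma(\mu)>0}\fg_\mu .\]
This is a $p$-nilpotent restricted subalgebra. We assume the following.
\begin{enumerate}[label=\textbf{L.\arabic*}]
\item\label{L1} The fixed subalgebra $\fg^S$ is toral.
\item\label{L2} For every $\gamma\neq0$ the algebra $\fu_\gamma$ has two linearly independent weights.
\end{enumerate}

\begin{prop}\label{prop:lie} If \ref{L1} and \ref{L2} hold, then $T(\fg)=\Z[\Omega]\oplus\Ch(\fg)$, and $[\Omega]$ has infinite order.
\end{prop}

\begin{proof} Let $z\in\fu_\gamma$ be a weight vector on whose weight $\gamma$ is maximal. It is central in $\fu_\gamma$, and $z^{[p]}=0$. By \ref{L2} there is a weight vector $x\in\fu_\gamma$ whose weight is not proportional to that of $z$. Replacing $x$ by its last non-zero iterated $[p]$-power, we may assume $x^{[p]}=0$. By \ref{E3} for the span of $x$ and $z$, the class $[\Omega]$ has infinite order in $T(\fu_\gamma)$. So by \ref{E4} an endotrivial $\fg$-module $M$ restricts to $n(\gamma)[\Omega]$ in $T(\fu_\gamma)$ for a unique integer $n(\gamma)$.

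If $\gamma'$ is close to $\gamma$, then $\fu_\gamma\subset\fu_{\gamma'}$. Hence $n(\gamma)$ is locally constant. The space of non-zero forms is connected, since $X$ has rank $\geq2$ by \ref{L2}. So $n(\gamma)$ is a constant $n$.

Replace $M$ by the indecomposable module in the class $[M]-n[\Omega]$, and grade it. It is $\fu_\gamma$-trivial for all $\gamma$. The same inclusions show that $\lambda_{\fu_\gamma}(M)$ is locally constant, hence constant. Now choose a cocharacter $\gamma$ that vanishes on no non-zero weight of $\fg$. By \ref{L1} and the Poincar\'e--Birkhoff--Witt theorem, $\fg=\fu_{-\gamma}\oplus\fg^S\oplus\fu_\gamma$ is triangular. Corollary \ref{cor:glue} gives $\dim M=1$. The sum is direct because characters are trivial on $\fu_\gamma$.
\end{proof}

\subsection{The Witt algebra}
The Witt algebra $W(1)=\mathrm{Der}(k[x]/(x^p))$ has the basis $e_i=x^{i+1}\partial$ for $-1\leq i\leq p-2$. It is triangular for the action of $S=\Gm$ that gives $e_i$ the weight $i$. Here $\fu^-=ke_{-1}$, and $\fu^+$ is spanned by the $e_i$ with $i>0$. Condition \ref{L2} fails. We compare the two weights by means of one of the line bundles of Friedlander and Pevtsova \cite{FP}.

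\begin{lem}\label{lem:witt} For $p\geq5$ we have $T(W(1))=\Z[\Omega]\cong\Z$.
\end{lem}

\begin{proof} The plane $\mathfrak e=\langle e_{p-3},e_{p-2}\rangle\subset\fu^+$ is abelian with zero $[p]$-map. So $[\Omega]$ has infinite order. By \ref{E4} it suffices to show that an indecomposable, endotrivial and $\fu^+$-trivial module $M$ is trivial. We grade $M$. By \ref{E2} every $D\neq0$ with $D^{[p]}=0$ acts on $M$ with one block of size $1$, and all other blocks have size $p$. In particular $M$ is $\fu^-$-trivial.

There is a homogeneous polynomial $\psi$ of degree $p-1$ on $W(1)$ with $D^{[p]}=\psi(D)D$ \cite{Premet}. Hence the reduced variety $Y=\{[D]: D^{[p]}=0\}$ is a hypersurface in $\mathbb P^{p-1}$. A hypersurface of dimension $\geq3$ has Picard group $\Z\cdot\mathcal O(1)$ \cite[XII, 3.7]{SGA2}, and $\dim Y=p-2\geq3$.

Let $\Theta:M\otimes\mathcal O_Y\to M\otimes\mathcal O_Y(1)$ be the tautological operator, which acts by $D$ at $[D]$. All its powers have constant rank. Therefore
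\[\mathcal L=\ker\Theta/\operatorname{im}\Theta^{p-1}\]
is an $S$-equivariant line bundle on $Y$ with fibres $\hat H^0(kD,M)$. On the line $\mathbb P(\mathfrak e)$ the trivial summand of $M|_{\fu^+}$ gives a nowhere vanishing section of $\mathcal L$. So $\mathcal L$ is trivial on $Y$. Its space of sections is one-dimensional, and it maps isomorphically to the fibres at the fixed points $[e_{-1}]$ and $[e_{p-2}]$. Hence $\lambda_{\fu^-}(M)=\lambda_{\fu^+}(M)$. Corollary \ref{cor:glue} gives $\dim M=1$, and $M$ is trivial since $W(1)$ is perfect.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:simple} Let $p\geq5$ and let $\fg\not\cong\mathfrak{sl}_2$ be a finite dimensional restricted Lie algebra which is simple. Then $T(\fg)=\Z[\Omega]\cong\Z$.
\end{thm}

\begin{proof} By the classification \cite{BW} \cite{PS}, $\fg$ is of one of the following kinds:
\begin{itemize}
\item classical, that is, $\Lie G$ modulo its centre for a simple simply connected group $G$;
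\item one of the restricted algebras of Cartan type $W(n)$, $S(n)$ with $n\geq3$, $H(2m)$ or $K(2m+1)$;
\item the restricted Melikyan algebra, for $p=5$.
\end{itemize}
We have $\Ch(\fg)=0$ because $\fg$ is perfect. By lemma \ref{lem:witt} and proposition \ref{prop:lie} it suffices to verify \ref{L1} and \ref{L2} for $\fg\neq W(1)$.

\medskip\noindent
a) Let $\fg$ be classical and $S$ a maximal torus of $G$. Then \ref{L1} is clear. The root system is irreducible of rank $\geq2$. Given $\gamma\neq0$, choose a root $\alpha$ with $\gamma(\alpha)>0$ and a root $\beta\neq\pm\alpha$ that is not orthogonal to $\alpha$. If $\gamma(\beta)\neq0$, one of $\pm\beta$ is a second weight of $\fu_\gamma$. Otherwise one of $\alpha\pm\beta$ is a root, and it is a second weight. This proves \ref{L2}.

\medskip\noindent
b) In the other cases consider the standard grading $\fg=\bigoplus_j\fg_{[j]}$ \cite[Chapter 4]{Strade}. For $W(n)$ with $n\geq2$, $S(n)$, $H(2m)$, $K(2m+1)$ and the Melikyan algebra, the component $\fg_{[0]}$ is
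\[\mathfrak{gl}_n,\quad\mathfrak{sl}_n,\quad\mathfrak{sp}_{2m},\quad\mathfrak{csp}_{2m},\quad\mathfrak{gl}_2\]
respectively. The corresponding group $L=SL_n$, $SL_n$, $Sp_{2m}$, $Sp_{2m}$, $SL_2$ acts on $\fg$ by linear substitution of the variables. This action preserves the grading. It is the adjoint action on $\fg_{[0]}$, and it is non-trivial on $\fg_{[-1]}$ and on $\fg_{[1]}$.

Let $S=\Gm^2$ act through the standard grading and the cocharacter $2\rho^\vee$ of $L$. Then $\fg^S$ consists of the diagonal matrices in $\fg_{[0]}$, so \ref{L1} holds. The weights of $2\rho^\vee$ on a non-trivial $L$-module are not all zero, and they are symmetric under change of sign. So $\fg$ has weights $(j,\pm a_j)$ with $a_j>0$ for $j=-1,0,1$.

Let $\gamma(j,a)=bj+ca$. By symmetry we may assume $c\geq0$. Let $j=1$ if $b\geq0$ and $j=-1$ otherwise. If $c>0$, then $\gamma$ is positive on $(0,a_0)$ and $(j,a_j)$. If $c=0$, it is positive on $(j,a_j)$ and $(j,-a_j)$. This proves \ref{L2}.
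\end{proof}

\end{document}
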